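\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mcc}{M\textsuperscript{c}Carthy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Embedding dimension of quotients]{Embedding dimension of quotients of Besov--Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

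\begin{document}

\begin{abstract}
For $0<a<1$, the restriction of $(1-\ip zw)^{-a}$ to any subset $X$ of the unit ball of $\mathbb C^n$ is a complete Pick kernel. We determine exactly when its multiplier algebra is isomorphic to that of a restriction of the Drury--Arveson space in finitely many variables. The answer is a trace condition on the kernel, or equivalently a Carleson condition which says that a hull of $X$ has dimension less than $2a$. No regularity of $X$ is assumed. Whenever an algebraic isomorphism exists, there are almost isometric isomorphisms of the Hilbert spaces. They come from a holomorphic version of Assouad's embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For $d\in\mathbb N\cup\{\infty\}$, let $H^2_d$ be the Drury--Arveson space on the unit ball $\bB_d$, whose kernel is $(1-\ip zw)^{-1}$, and let $\cM_d$ be its multiplier algebra. Agler and \mcc\ \cite{AM00} proved that the multiplier algebra of every separable irreducible complete Pick space can be identified with $\cM_d|_V$ for some $d$ and some $V\subset\bB_d$. The methods of several complex variables become available when $d$ is finite.

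We say that a complete Pick space has \emph{finite embedding dimension} if its multiplier algebra is algebraically isomorphic to $\cM_d|_V$ for some $d<\infty$ and $V\subset\bB_d$. The problem of finding the least possible $d$ was posed by Salomon and Shalit \cite[Section 7.5]{SS}.

For isometric isomorphisms, finiteness is decided by the rank of $1-1/k$, where $k$ is the normalized kernel. This rank is infinite for most classical spaces \cite{Ha17,Mi,Ro}. Much less is known about general isomorphisms. Infinite rank is no obstruction when the multiplier algebra is $H^\infty$ or $\ell^\infty$, as happens for certain discs in $\bB_\infty$ \cite{DHS} and for interpolating sequences \cite{AHMR19}. In the other direction, Hartz \cite{Ha22} proved that the Dirichlet space has infinite embedding dimension, by means of a bi-Lipschitz obstruction. He observed that this obstruction disappears for the spaces $\mathcal D_a$ on the disc with kernel $(1-z\overline w)^{-a}$, $0<a<1$, and asked what happens there \cite[Section 3.5]{Ha22}. Mironov \cite{Mi} showed that $\mathcal D_a$ is not the pullback of $H^2_d$ under an embedding of the disc that is $C^2$ up to the boundary.

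We solve the finiteness problem for these spaces, for their analogues in any number of variables, and for their restrictions to arbitrary sets.

\subsection{Main result}
Fix $n\in\mathbb N$ and $0<a<1$, and write $\bB=\bB_n$ and $\bS=\partial\bB$. Let $\cH$ be the Besov--Sobolev space on $\bB$ with kernel
\[
 k(z,w)=k_w(z)=(1-\ip zw)^{-a},
\]
and let $\cM=\Mult(\cH)$. For $\emptyset\ne X\subset\bB$, the restriction $\cH|_X$, with the quotient norm, is a complete Pick space. Its multiplier algebra is $\cM|_X$, again with the quotient norm \cite{AM02}.

We attach two objects to $X$. Writing $1-1/k(z,w)=\sum_jb_j(z)\overline{b_j(w)}$, we set
\[
 \tr(X)=\sum_j\big\|b_j|_X\big\|^2_{\cH|_X}.
\]
This is the trace of the positive contraction on $\cH|_X$ with kernel $1-1/k$, so it is at most the rank of that kernel on $X$. We also set
\[
 \gamma_X(w)=1-\max\{|\theta(w)|^2:\|\theta\|_{\cM}\le1,\ \theta|_X=0\}\qquad(w\in\bB).
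\]
The set $\{\gamma_X=1\}$ is the variety generated by $X$, and the sets $\{\gamma_X>\eps\}$ are quantitative hulls of $X$. For $\zeta\in\bS$, let $Q(\zeta,r)=\{z\in\overline\bB:|1-\ip z\zeta|<r\}$. We write $dV$ for volume measure and $\preceq$ for the usual order on kernels.

\begin{theorem}\label{T:main}
For every non-empty set $X\subset\bB$, the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\cH|_X$ has finite embedding dimension.
\item For every $\eps>0$, there are $d\in\mathbb N$ and a holomorphic map $\varphi:\bB\to\bB_d$ such that, as kernels on $X$,
\[
 (1-\eps)k(z,w)\preceq\frac1{1-\ip{\varphi(z)}{\varphi(w)}}\preceq(1+\eps)k(z,w).
\]
\item $\sup\{\tr(\tau(X)):\tau\in\operatorname{Aut}(\bB)\}<\infty$.
\item For every $\eps>0$, we have, uniformly in $\zeta\in\bS$ and $r>0$,
\[
 \int_{Q(\zeta,r)\cap\{\gamma_X>\eps\}}(1-|z|^2)^{2a-n-1}\,dV(z)=O(r^{2a}).
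\]
\item There are $\beta\in(a,2a)$ and $p\ge1$ such that, uniformly in $\zeta$ and $r$,
\[
 \int_{Q(\zeta,r)}\gamma_X(z)^p(1-|z|^2)^{\beta-n-1}\,dV(z)=O(r^\beta).
\]
\end{enumerate}
\end{theorem}

Thus, in passing from isometric to algebraic isomorphisms, the rank of $1-1/k$ is replaced by its trace, taken uniformly over all points of normalization. Condition (v) says that the hull of $X$ has dimension less than $2a$ at every place and scale, where dimension is measured with $|1-\ip zw|$, so that $\bS$ has dimension $n$. Since (i) implies (ii), every notion of embedding that lies between an algebraic isomorphism of multiplier algebras and an almost isometric isomorphism of Hilbert spaces leads to the same class of sets. We do not determine the least value of $d$.

\begin{corollary}\label{C:main}\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\cH|_X$ and $\cH|_Y$ have finite embedding dimension, then so does $\cH|_{X\cup Y}$.
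\item If $X$ contains a complex manifold of dimension $q\ge2a$, however small, then $\cH|_X$ has infinite embedding dimension.
\item $\cH$ has finite embedding dimension if and only if $n=1$ and $a>1/2$.
\end{enumerate}
\end{corollary}

The case $n=1$ of (c) answers the question of Hartz. For a sequence in $\bD$ that forms a tree over a regular Cantor set of dimension $s<1$, the criterion becomes $s<2a$; see Proposition \ref{P:tree}. A short version of our obstruction also applies to other kernels. It singles out the Drury--Arveson space among the unitarily invariant complete Pick spaces with unbounded kernel.

\begin{theorem}\label{T:rigid}
Let $n\ge2$, and let $\mathcal K$ be the space on $\bB_n$ with kernel $(1-\sum_{j\ge1}c_j\ip zw^j)^{-1}$, where $c_j\ge0$, $c_1>0$ and $\sum c_j=1$. Then $\mathcal K$ has finite embedding dimension if and only if $\mathcal K=H^2_n$ with equivalent norms.
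\end{theorem}

\subsection{A holomorphic snowflake embedding}
The maps in part (ii) of Theorem \ref{T:main} are constructed without reference to $X$.

\begin{theorem}\label{T:snow}
For every $\eps>0$, there are $d\in\mathbb N$ and a holomorphic map $\varphi:\bB\to\bB_d$ such that
\[
 \Big|\frac{1-\ip{\varphi(z)}{\varphi(w)}}{(1-\ip zw)^a}-1\Big|\le\eps\qquad(z,w\in\bB).
\]
\end{theorem}

Such a map is proper, and it multiplies hyperbolic distances by $a$ up to a bounded error. For $d=\infty$ one can take $\eps=0$, which gives the Agler--\mcc\ map; see Monod \cite{Mo} for the geometric point of view. Theorem \ref{T:snow} is a holomorphic counterpart of the embedding theorems of Assouad \cite{As}, Kahane \cite{Ka}, and Bonk and Schramm \cite{BS}. Its proof combines Assouad's colouring argument with the successive correction of errors at higher frequencies, a device familiar from the proper maps of Forstneri\v c \cite{Fo} and L\o w \cite{Lo}.

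Pointwise closeness of two kernels is far weaker than closeness in the order $\preceq$. Most of the work on sufficiency consists in showing that (v) closes this gap. For necessity, we magnify $X$ until it looks like a subset of $\bS$ of dimension at least $2a$. On such a set, multipliers turn out to be too smooth to be the coordinates of an embedding.

\subsection{Reader's guide}
Section \ref{S:prelim} contains notation and standard estimates. Theorem \ref{T:main} is proved in Section \ref{S:proof}, assuming Theorem \ref{T:snow}. Section \ref{S:examples} contains the proofs of Corollary \ref{C:main} and Theorem \ref{T:rigid}, and the example of trees. Section \ref{S:snow}, which can be read independently, proves Theorem \ref{T:snow}.

\section{Preliminaries about the ball}\label{S:prelim}

Unless stated otherwise, implied constants depend only on $n$ and $a$. Our references for function theory in the ball are \cite{Ru,ZZ,Zhu}.

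\subsection{Geometry}
Let $\tau_w$ be the involutive automorphism that exchanges $0$ and $w$. Put $t_z=1-|z|^2$, $\varrho(z,w)=|1-\ip zw|$, $d\lambda=t^{-n-1}dV$, and
\[
 m_w(z)=\frac{t_w}{1-\ip zw},\qquad y_w(z)=\frac{t_z}{\varrho(z,w)},\qquad [z,w]=\frac{t_zt_w}{\varrho(z,w)^2}.
\]
Both $\lambda$ and $[z,w]=|m_w(z)|\,y_w(z)$ are invariant under automorphisms. We have $|m_w|,y_w\le2$, $\Re m_w\ge|m_w|^2/2$, $t_z/t_w\le4/[z,w]$ and $|z-w|^2\le2\varrho(z,w)$. The function $\varrho^{1/2}$ satisfies the triangle inequality on the closed unit ball of any Hilbert space. Moving $z$ by a bounded Bergman distance changes $t_z$ and $\varrho(z,w)$ by bounded factors.

Let $\Sigma_l=\{1-2^{-l}\le|z|<1-2^{-l-1}\}$ for $l\ge0$. The Forelli--Rudin estimates give
\begin{align}
 \int t_z^s\varrho(z,w)^{-r}d\lambda(z)&\lesssim_{r,s}t_w^{s-r}&&(n<s<r),\label{E:FR}\\
 \int_{\Sigma_l}|m_v(z)|^r\,d\lambda(v)&\lesssim_r\min(1,2^{-l}/t_z)^{r-n}&&(r>n).\label{E:shell}
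\end{align}
By \eqref{E:FR} and Schur's test, the operator
\[
 Tg(v)=\int[z,v]^{n+1}g(z)\,d\lambda(z)
\]
is bounded on $L^2(\lambda)$.

Let $\Gamma_l$ be a maximal $1$-separated subset, in the Bergman metric, of the sphere of radius $1-2^{-l}$, and let $\Gamma=\bigcup_{l\ge0}\Gamma_l$. Partition $\Sigma_l$ into Borel cells $W(w)\ni w$, $w\in\Gamma_l$, of bounded Bergman diameter. We make $\Gamma$ into a tree with root $0$ by giving each point of $\Gamma_{l+1}$ a nearest point of $\Gamma_l$ as its parent. Let $W_j(w)$ be the union of the cells of the descendants of $w$ in the $j$-th generation. Each vertex has boundedly many children, $\lambda(W_j(w))\lesssim2^{jn}$, and
\begin{equation}\label{E:desc}
 t_v\approx2^{-j}t_w,\qquad\varrho(v,w)\approx t_w,\qquad|m_v|\lesssim|m_w|\qquad(v\in W_j(w)).
\end{equation}

For a positive measure $\nu$ on $\overline\bB$ and $a\le\beta\le2a$, we have the standard equivalence
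\begin{equation}\label{E:Carl}
 \|\nu\|_\beta:=\sup_{\zeta,r}\frac{\nu(Q(\zeta,r))}{r^\beta}\approx\sup_{w\in\bB}\int\Big(\frac{t_w}{\varrho(z,w)^2}\Big)^\beta d\nu(z).
\end{equation}
In particular, condition (v) can be written as
\begin{equation}\label{E:v}
 C_X:=\sup_{w\in\bB}\int\gamma_X(z)^p[z,w]^\beta\,d\lambda(z)<\infty .
\end{equation}

\subsection{Multipliers vanishing on \texorpdfstring{$X$}{X}}
Let $\hat k_w=k_w/\|k_w\|=t_w^{-a/2}m_w^a$. The map $f\mapsto(f\circ\tau_w)\hat k_w$ is unitary on $\cH$. Hence automorphisms act isometrically on $\cM$, and $\gamma_{\tau(X)}\circ\tau=\gamma_X$. It follows from \eqref{E:Carl} that (iv) and (v) pass from $X$ to all sets $\tau(X)$ with uniform constants. Since $m_w=1-\ip{\tau_w}w$, we also see that $\|m_w\|_\cM\lesssim1$.

Let $P=P_X$ be the projection onto the closed span of $\{k_x:x\in X\}$, so that $\|f|_X\|=\|Pf\|$. By the theorem of McCullough and Trent \cite{MT}, $I-P=M_\Theta M_\Theta^*$ for a contractive row multiplier $\Theta$. Thus
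\[
 \theta_w(z)=\ip{\Theta(z)}{\Theta(w)}
\]
is a multiplier of norm at most $|\Theta(w)|$ that vanishes on $X$, and $Pk_w=(1-\theta_w)k_w$. If $\theta$ is any contractive multiplier vanishing on $X$, then $|\theta(w)|=|\ip{\theta\hat k_w}{(I-P)\hat k_w}|\le|\Theta(w)|$. Therefore $\gamma=\gamma_X$ satisfies
\[
 \gamma(w)=1-|\Theta(w)|^2=\|P\hat k_w\|^2 .
\]
The Cauchy--Schwarz inequality for $\ip{P\hat k_w}{P\hat k_z}$ and the bound $|1-\theta_w(z)|\ge\gamma(z)/2$ give
\begin{equation}\label{E:Harnack}
 |1-\theta_w(z)|^2\le\frac{\gamma(z)\gamma(w)}{[z,w]},\qquad\gamma(z)\le\frac{4\gamma(w)}{[z,w]}.
\end{equation}

\subsection{Derivatives}
We fix
\[
 N=(n+2)(2n+3),\qquad M=3N+a.
\]
Let $R$ be the radial derivative. For fixed $s\ge1$, the integrals $\int|t^lR^lf|^st^a\,d\lambda$, where $1\le l\le N$ and $ls+a>n$, are comparable to one another \cite{ZZ}. For $s=2$ they are comparable to $\|f-f(0)\|^2$. Put
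\[
 E_f=\max_{1\le l\le N}(t^l|R^lf|)^{N/l},\qquad\widetilde E_f=t^N+E_f .
\]
If $|f|\lesssim1$, then $E_f\lesssim1$ by Cauchy's estimates. Taking $s=2N/l$ above, we get
\begin{equation}\label{E:GN}
 \int E_f^2\,t^a\,d\lambda\lesssim\int|t^NR^Nf|^2t^a\,d\lambda\lesssim\|f\|^2\qquad\text{if }|f|\lesssim1 .
\end{equation}

For $s>n$, let $D_s=\prod_{j=0}^{N-1}(1+R/(s+j))$. This injective operator maps $(1-\ip\cdot v)^{-s}$ to $(1-\ip\cdot v)^{-s-N}$. So the weighted Bergman reproducing formula for $D_sg$ shows that
\begin{equation}\label{E:repr}
 g(z)=c_s\int t_v^ND_sg(v)\,m_v(z)^s\,d\lambda(v)\qquad(g\in H^\infty(\bB)).
\end{equation}

The letter $\ell$ will always denote a finite linear combination of evaluations at points of $X$, and $\|\ell\|$ its norm on $\cH$. We associate with $\ell$ the function
\[
 A(v)=t_v^{-a/2}|\ell(m_v^M)|.
\]
For $s=\pm a$, expansion in power series gives
\begin{equation}\label{E:coeff}
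 \int t_v^s\,m_v(z)^M\overline{m_v(w)^M}\,d\lambda(v)=c\sum_{j\ge0}\frac{(M)_j^2}{j!\,(2M+s)_j}\ip zw^j,
\end{equation}
and these coefficients are comparable to $(j+1)^{-s-1}$. From the case $s=-a$ and from \eqref{E:repr}, we obtain
\begin{equation}\label{E:A}
 \|A\|_{L^2(\lambda)}\approx\|\ell\|,\qquad|\ell(g)|\lesssim\int A\,t^{N+a/2}|D_Mg|\,d\lambda\quad(g\in H^\infty(\bB)).
\end{equation}

\subsection{Boundary values}

\begin{lemma}\label{L:trace}
Let $\nu$ be a positive measure on $\overline\bB$, and let $f\in\cH$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\|\nu\|_{3a/2}\lesssim1$, then $f$ has admissible limits at $\nu$-almost every point of $\bS$, and
\[
 \|f\|_{L^2(\nu)}\lesssim\|f\|,\qquad\|f-f(r\,\cdot)\|_{L^2(\nu)}\lesssim(1-r)^{a/4}\|f\|\quad(0<r<1).
\]
In particular, the unit ball of $\cH$ is totally bounded in $L^2(\nu)$, uniformly in $\nu$.
\item If $\nu$ lives on $\bS$ and $\|\nu\|_{2a}\lesssim1$, then outside a set of arbitrarily small measure, $|f(x)-f(x')|^2=o(\varrho(x,x')^a)$ uniformly as $\varrho(x,x')\to0$.
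\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=3a/2$ in (a) and $\beta=2a$ in (b). Write $f=\sum_{j\ge0}f_j$, where $f_j$ contains the terms of degree in $[2^j-1,2^{j+1}-1)$. In the space with kernel $K_j(z,w)=(1+2^j(1-\ip zw))^{-3}$, the squared norm of $f_j$ is comparable to $2^{ja}\|f_j\|^2$. Since $\int|K_j(z,w)|\,d\nu(w)\lesssim2^{-j\beta}$, Schur's test gives
\begin{equation}\label{E:block}
 \|f_j\|^2_{L^2(\nu)}\lesssim2^{-j(\beta-a)}\|f_j\|^2 .
\end{equation}
Fix an aperture $C$, and let $f_j^*(x)=\sup\{|f_j(z)|:\varrho(z,x)<Ct_z\}$ for $x\in\bS$. The image of $\nu|_\bS$ under any measurable choice of a point in each of these regions has $\|\cdot\|_\beta\lesssim_C1$. Hence \eqref{E:block} also holds for $f_j^*$. Thus $\sum f_j^*<\infty$ almost everywhere, which yields the admissible limits. The estimates in (a) follow by summing \eqref{E:block}, because $\|f_j-f_j(r\,\cdot)\|\lesssim\min(1,2^j(1-r))\|f_j\|$.

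For (b), let $g_j(z)=f_j(z/(1-2^{-j-1}))$ and $\eps_j=2^{ja/2}g_j^*$. Since $\|g_j\|\lesssim\|f_j\|$, we have $\sum\eps_j^2\in L^1(\nu)$. If the aperture is large enough, the Schwarz lemma for $g_j$ gives
\[
 |f_j(x)-f_j(x')|\lesssim2^{-ja/2}\min(1,2^j\varrho(x,x'))^{1/2}(\eps_j(x)+\eps_j(x')).
\]
By Egorov's theorem, $\eps_j\to0$ uniformly outside a set of small measure. Since $0<a<1$, summation over $j$ proves (b).
\end{proof}

\section{Proof of main result}\label{S:proof}

We prove that (v) $\Rightarrow$ (ii) $\Rightarrow$ (i) $\Rightarrow$ (v) and (v) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v).

\subsection{Localization}
We need a better localized version of $\gamma$, namely
\[
 \widetilde\gamma(v)=t_v^{-a}\|Pm_v^M\|^2=\sup_{\|\ell\|\le1}A(v)^2 .
\]

\begin{lemma}\label{L:gamma}
With $p_0=1+12N/a$, we have
\[
 \gamma^{p_0}\lesssim\widetilde\gamma\qquad\text{and}\qquad1+\tr(X)\approx1+\int\widetilde\gamma\,t^{2a}\,d\lambda .
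\]
Consequently, \textup{(iii)} implies \textup{(iv)}.
\end{lemma}

\begin{proof}
Let $0<\eps\le1$ and $\omega=m_v/(m_v+\eps)$. With $s=\eps/(t_v+\eps)$ we have $\omega=(1-s)t_{sv}^{-1}m_{sv}$, so $\|\omega\|_\cM\lesssim1$. The identity $m_v^a\omega^{3N}=m_v^M((1-\omega)/\eps)^{3N}$ therefore gives
\[
 \|P(m_v^a\omega^{3N})\|\lesssim\eps^{-3N}\|Pm_v^M\|.
\]
In terms of $\xi=1/m_v$, the function $g=m_v^a(1-\omega)$ equals $\eps\xi^{1-a}/(1+\eps\xi)$, which is $O(\eps^{a/4}|\xi|^{-3a/4})$ for $|\arg\xi|<3\pi/4$. By Cauchy's estimates, $|R^Ng|\lesssim\eps^{a/4}|m_v|^{3a/4}\varrho(\cdot,v)^{-N}$. Hence \eqref{E:FR} yields
\[
 \|m_v^a(1-\omega^{3N})\|\lesssim\|g\|\lesssim\eps^{a/4}t_v^{a/2}.
\]
Thus $\gamma^{1/2}\lesssim\eps^{a/4}+\eps^{-3N}\widetilde\gamma^{1/2}$. Taking $\eps^{a/4}$ to be a small multiple of $\gamma(v)^{1/2}$ proves the first claim.

The number $\tr(X)$ and the integral in the second claim are the traces of the compressions by $P$ of two positive operators. Their kernels are $1-1/k$ and \eqref{E:coeff} with $s=a$. For $j\ge1$, both have coefficients comparable to $j^{-1-a}$, which proves the second claim. The last assertion follows by applying both claims to every $\tau_w(X)$ and using \eqref{E:Carl}.
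\end{proof}

The next lemma says that $A$ is small where a function vanishing on $X$ is close to a non-zero constant. The factor $|\theta|$ in the last integral is essential.

\begin{lemma}\label{L:local}
Let $\|\theta\|_\cM\le1$, $\theta|_X=0$ and $\delta>0$. If $|\theta(v)|\ge\delta$, then
\begin{equation}\label{E:local}
 A(v)\lesssim_\delta T(\widetilde E_\theta^2)(v)^{1/2}\,TA(v)+\int A\,|\theta|\,\widetilde E_\theta\,\Big(\frac t{t_v}\Big)^{a/2}|m_v|^M\,d\lambda .
\end{equation}
Moreover,
\begin{equation}\label{E:thin}
 \int_{\{|\theta|\ge\delta\}}\gamma^{p_0}t^{3a/2}\,d\lambda\lesssim_\delta1 .
\end{equation}
\end{lemma}

\begin{proof}
We first estimate $\Delta(z)=|\theta(z)-\theta(v)|$. For $x\in\bB$, let $\xi=m_x(z)/m_x(v)$. The triangle inequality gives $|\xi|\lesssim[z,v]^{-1}$. Also $|\xi-1|=|\xi|\,|\ip{z-v}x|/\varrho(v,x)$, and
\[
 |\ip{z-v}x|\le|\ip{z-v}v|+|z-v||x-v|\lesssim[z,v]^{-1}(t_v\varrho(v,x))^{1/2}.
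\]
Hence $|\xi^{n+1}-1|\lesssim[z,v]^{-n-2}|m_v(x)|^{1/2}$. By \eqref{E:repr} with $s=n+1$,
\[
 \Delta(z)\lesssim[z,v]^{-n-2}\int\widetilde E_\theta(x)\,|m_x(v)|^{n+1}|m_v(x)|^{1/2}\,d\lambda(x).
\]
The measure $|m_x(v)|^{n+1}|m_v(x)|^{1/4}d\lambda(x)$ has bounded mass by \eqref{E:FR}. H\"older's inequality with exponent $4n+4$ and the bound $\widetilde E_\theta\lesssim1$ now give
\begin{equation}\label{E:osc}
 \Delta(z)^{2n+2}\lesssim[z,v]^{-(n+2)(2n+2)}\,T(\widetilde E_\theta^2)(v)^{1/2}.
\end{equation}

Let $q(u)=(1-u^{N+1})^{N+2n+2}$ and $g=q(\theta/\theta(v))$. Then $g=1$ on $X$, so $\ell(m_v^M)=\ell(m_v^Mg)$. The derivatives of $q$ of orders $1,\dots,N$ vanish at $0$, and they vanish to order at least $2n+2$ at $1$. By the chain rule,
\[
 |g|\lesssim_\delta\Delta^{2n+2},\qquad t^j|R^jg|\lesssim_\delta|\theta|\,\Delta^{2n+2}E_\theta^{j/N}\quad(1\le j\le N).
\]
We also have $|R^im_v^M|\lesssim|m_v|^M\varrho(\cdot,v)^{-i}$ for $i\le N$, $t\lesssim y_v$, and $y_v^{N-j}E_\theta^{j/N}\le y_v^N+E_\theta$. Leibniz's rule therefore gives
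\[
 t^N|D_M(m_v^Mg)|\lesssim_\delta|m_v|^M\big(y_v^N\Delta^{2n+2}+|\theta|E_\theta\big).
\]
Insert this into \eqref{E:A}. Since $(t_z/t_v)^{a/2}|m_v|^My_v^N\lesssim[z,v]^{N-1}$, estimate \eqref{E:osc} and the choice of $N$ prove \eqref{E:local}.

Applying Cauchy--Schwarz to \eqref{E:local} and taking the supremum over $\ell$, we find that
\[
 \widetilde\gamma(v)\lesssim_\delta T(\widetilde E_\theta^2)(v)+t_v^{-a}\int\widetilde E_\theta^2\,t^a|m_v|^{2M}\,d\lambda .
\]
Integrate against $t_v^{3a/2}d\lambda(v)$. By \eqref{E:FR} and \eqref{E:shell}, both terms contribute at most a constant times $\int\widetilde E_\theta^2t^a\,d\lambda$, which is bounded by \eqref{E:GN}. Now \eqref{E:thin} follows from Lemma \ref{L:gamma}.
\end{proof}

\subsection{An inequality of Wiener type}
The last integral in \eqref{E:local} involves the values of $A$ at all scales below $v$. To sum over $v$, we must prevent these values from being counted too often. The following lemma does so by showing that the functions $\theta_w$ act as damping factors, much like the exponentials in Jones's interpolation formula \cite{Jo}. The use of weighted positivity in its proof is modelled on Maz'ya's approach to the Wiener test \cite{Ma}.

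\begin{lemma}\label{L:Wiener}
For all $z\in\bB$,
\[
 \sum_{w\in\Gamma}\gamma(w)|\theta_w(z)|^2|m_w(z)|^{2N}\lesssim1 .
\]
\end{lemma}

\begin{proof}
For $f\in\cH$, put
\[
 G_f(v)=\|(f-f(v))\hat k_v\|^2=\|f\hat k_v\|^2-|f(v)|^2,
\]
and note that $G_{f\circ\tau}=G_f\circ\tau$. Identify $r\in[0,1)$ with $(r,0,\dots,0)$. We claim that
\begin{equation}\label{E:positivity}
 \int_0^rG_f(s)\,\frac{ds}{1-s}\lesssim\Re\ip{k_rf}f .
\end{equation}
For $\zeta\in\bD$ and $s\le r$, we have $|1-s\zeta|\gtrsim1-s+|1-r\zeta|$. Since $a<1$, it follows that
\begin{equation}\label{E:pointwise}
 \int_0^r|\hat k_s(\zeta)|^2\frac{ds}{1-s}\lesssim|k_r(\zeta)|\lesssim\Re k_r(\zeta).
\end{equation}
We may assume that $f$ is a polynomial. Both sides of \eqref{E:positivity} are additive under the decomposition $f=\sum_\alpha f_\alpha(z_1)z_2^{\alpha_2}\cdots z_n^{\alpha_n}$. For $\alpha\ne0$, the norm on the corresponding summand is a multiple of the norm of $f_\alpha$ in $L^2(\bD,t^{a+|\alpha|-2}dV)$, so the claim for that summand follows from \eqref{E:pointwise}.

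It remains to treat $n=1$, where we use an identity that goes back to Shimorin \cite{Sh}; see also \cite{AHMR18}. Let $\mathcal P_\zeta$ be the Poisson integral at $\zeta$, and let
\[
 \mathcal L_\zeta(f,g)=t_\zeta^{-1}\big(\mathcal P_\zeta[f\overline g]-f(\zeta)\overline{g(\zeta)}\big)
\]
be the local Dirichlet form. Put $d\nu=\pi^{-1}(1-a)t^{a-1}dV$. Testing on monomials shows that $\ip fg=\ip fg_{H^2}+\int\mathcal L_\zeta(f,g)\,d\nu(\zeta)$. Choose a polynomial $H$ with $2\Re H=|f|^2$ on the circle. Then
\[
 \mathcal L_\zeta(k_rf,f)=k_r(\zeta)\mathcal L_\zeta(f,f)+\mathcal L_\zeta(k_r,H),
\]
and $\ip{k_rf}f_{H^2}=H(0)+\ip{k_r}H_{H^2}$. Hence
\[
 \ip{k_rf}f=H(0)+\overline{H(r)}+\int k_r(\zeta)\mathcal L_\zeta(f,f)\,d\nu(\zeta).
\]
As $\Re H\ge0$ and $\mathcal L_\zeta(f,f)\ge t_\zeta|f'(\zeta)|^2$, we get $\Re\ip{k_rf}f\gtrsim\int(\Re k_r)|f'|^2t^a\,dV$. On the other hand, $G_f(s)\approx\int|\hat k_s|^2|f'|^2t^a\,dV$ by M\"obius invariance. So \eqref{E:pointwise} finishes the proof of \eqref{E:positivity}.

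For $f=\theta_0=(I-P)1$, we have $\ip{k_rf}f=\ip{k_rf}1=f(0)\le1$. By M\"obius invariance, it follows that the integral of $G_{\theta_z}$ with respect to Bergman arclength, along any geodesic ray starting at $z$, is bounded.

Now fix $z$ and let $\theta=\theta_z$, so that $|\theta_w(z)|=|\theta(w)|$. The terms with $|w|\ge|z|$ have a bounded sum, because then $|m_w(z)|^2\le[z,w]$. For the other terms, observe that $P(\theta\hat k_v)=0$ implies $\gamma(v)|\theta(v)|^2\le G_\theta(v)$. Moreover, $|\theta(w)-\theta(v)|^2\le G_\theta(v)/[v,w]$. With \eqref{E:Harnack}, this gives
\[
 \gamma(w)|\theta(w)|^2\lesssim[v,w]^{-2}G_\theta(v)\qquad(v,w\in\bB).
\]
Consider the ray from $z$ through $0$. If $1-2^{-l}<|z|$, let $J_l$ be its segment of length one that starts at $(1-2^{-l})z/|z|$. These segments have bounded overlap, and $[v,w]\gtrsim|m_w(z)|^2$ for $v\in J_l$ and $w\in\Gamma_l$. By \eqref{E:shell}, $\sum_{w\in\Gamma_l}|m_w(z)|^{2N-4}\lesssim1$. So the terms with $w\in\Gamma_l$ add up to at most a constant times $\int_{J_l}G_\theta$, and the lemma follows.
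\end{proof}

\subsection{From the Carleson condition to embeddings}
Put
\[
 S_i(o)=\int_{W_i(o)}A\,d\lambda\qquad(o\in\Gamma,\ i\ge0).
\]
Cauchy--Schwarz gives $\sum_oS_i(o)^2\lesssim2^{in}\|\ell\|^2$. The key estimate replaces $n$ by $\beta$. In this subsection, constants may also depend on $\beta$, $p$ and $C_X$.

\begin{proposition}\label{P:key}
If \eqref{E:v} holds with $a<\beta<2a$, then
\[
 \sum_{o\in\Gamma}S_i(o)^2\lesssim(i+1)^{2p+2}\,2^{i\beta}\|\ell\|^2 .
\]
\end{proposition}

\begin{proof}
For $w\in\Gamma$, let
\[
 I(w)=TA(w)+\Big(\gamma(w)\int A^2|\theta_w|^2|m_w|^{2N}d\lambda\Big)^{1/2}.
\]
By Schur's test and Lemma \ref{L:Wiener}, $\sum_wI(w)^2\lesssim\|\ell\|^2$.

\emph{Step 1.} We show that if $Y\subset W_j(w)$ is a Borel set on which $|\theta_w|\ge1/2$, then
\begin{equation}\label{E:step}
 \int_YA\,d\lambda\lesssim2^{ja/2}\big(\|TA\|_{L^2(Y,\lambda)}+I(w)\big).
\end{equation}
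Let $\theta=\theta_w$ and $f=(1-\theta)m_w^a$. Then $|f|\le4$ and $\|f\|^2=t_w^a\gamma(w)$. Leibniz's rule for $1-\theta=fm_w^{-a}$ and \eqref{E:GN} give
\begin{equation}\label{E:Etheta}
 \widetilde E_\theta\lesssim|m_w|^{-N}(y_w^N+E_f),\qquad\int E_f^2\,t^a\,d\lambda\lesssim t_w^a\gamma(w).
\end{equation}
We integrate \eqref{E:local} over $v\in Y$. By \eqref{E:shell} and \eqref{E:desc}, $\int_Y|m_v|^Md\lambda(v)\lesssim|m_w|^{2N}$. So the second term of \eqref{E:local} contributes at most a constant times
\[
 2^{ja/2}\int A\,|\theta|\,(y_w^N+E_f)\Big(\frac t{t_w}\Big)^{a/2}|m_w|^N\,d\lambda\lesssim2^{ja/2}I(w).
\]
For the first term, it suffices by Cauchy--Schwarz to show that
\[
 \int\widetilde E_\theta(z)^2\int_{W_j(w)}[z,v]^{n+1}\,d\lambda(v)\,d\lambda(z)\lesssim2^{ja}.
\]
By \eqref{E:shell} with $r=2n+2$, the inner integral is $O((2^jt_z/t_w)^a)$. Together with \eqref{E:Etheta}, this settles the region $\varrho(z,w)\le Ct_w$. If $C$ is large, then outside this region $[z,v]\lesssim2^{-j}[z,w]$. Since $\widetilde E_\theta\lesssim1$ and $\lambda(W_j(w))\lesssim2^{jn}$, the remaining part is $O(1)$. This proves \eqref{E:step}.

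\emph{Step 2.} Fix $i$, and let $\eps=c(i+1)^{-2}$ with a small constant $c$. Call a vertex $w$ \emph{heavy} if $\gamma(w)>\eps$. By \eqref{E:v} and \eqref{E:Harnack}, each vertex has $O(\eps^{-p}2^{l\beta})$ heavy descendants in the $l$-th generation.

Fix $o$, and let $x$ be a descendant of $o$ in the $i$-th generation. If $x$ is heavy, put its cell into a set $Y_*$. Otherwise, move from $x$ towards $o$ for as long as the vertices are not heavy, let $w$ be the last vertex reached, and put the cell of $x$ into a set $Y_w$. Either $w=o$ or the parent of $w$ is heavy. Let $j(w)$ be the number of generations from $w$ to $x$. Summing over the vertices $w$ that occur, and using $\beta>a$, we obtain
\[
 \lambda(Y_*)+\sum_w2^{j(w)a}\lesssim\eps^{-p}\sum_{j=0}^i2^{(i-j)\beta}2^{ja}\le(i+1)\eps^{-p}2^{i\beta}.
\]
Let $v\in Y_w$. Apply the triangle inequality for $\varrho^{1/2}$ to the values of $\Theta$ along the path from $w$ to $v$. By \eqref{E:Harnack}, this gives $|1-\theta_w(v)|^{1/2}\lesssim(i+1)\eps^{1/2}$. Hence $|\theta_w|\ge1/2$ on $Y_w$ if $c$ is small enough.

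The sets $Y_*$ and $Y_w$ partition $W_i(o)$. So \eqref{E:step} and Cauchy--Schwarz give
\[
 S_i(o)^2\lesssim(i+1)^{2p+1}2^{i\beta}\Big(\int_{W_i(o)}\big(A^2+(TA)^2\big)\,d\lambda+\sum_wI(w)^2\Big).
\]
The sets $W_i(o)$, $o\in\Gamma$, are disjoint, and each $w$ occurs for at most $i+1$ vertices $o$. Summing over $o$ completes the proof.
\end{proof}

\begin{proof}[Proof of \textup{(v)} $\Rightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(i)}]
Let $\varphi$ be given by Theorem \ref{T:snow} with $\eps\le1/2$, and put $h(z,w)=1-\ip{\varphi(z)}{\varphi(w)}$. Then $|h|\approx\varrho^a$, and
\[
 |\varphi(z)-\varphi(w)|^2\le2\Re h(z,w)\lesssim\varrho(z,w)^a.
\]
Let $z$ and $z'$ be within Bergman distance one of $v$ and $v'$, respectively, and write $\varrho=\varrho(v,v')$. The identity
\[
 h(z,z')-h(v,z')=h(z,v)-h(v,v)-\ip{\varphi(z)-\varphi(v)}{\varphi(z')-\varphi(v)}
\]
shows that the difference of $h$ in the first variable is $O((t_v\varrho)^{a/2})$, and similarly in the second. The mixed second difference of $h$ is
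\[
 -\ip{\varphi(z)-\varphi(v)}{\varphi(z')-\varphi(v')}=O((t_vt_{v'})^{a/2}).
\]
Hence the two first differences and the mixed difference of $1/h$ are bounded by constants times
\[
 \varrho^{-a}(t_v/\varrho)^{a/2},\qquad\varrho^{-a}(t_{v'}/\varrho)^{a/2},\qquad\varrho^{-a}[v,v']^{a/2}.
\]
The same argument, with $(b_j)$ in place of $\varphi$, applies to $k$. The kernel $\mathcal E=1/h-k$ therefore obeys these bounds, and also $|\mathcal E|\lesssim\eps\varrho^{-a}$. By Cauchy's estimates, and since $t_v^N\lesssim(t_v/\varrho)^{a/2}$,
\[
 t_v^Nt_{v'}^N|D_M\overline D_M\mathcal E(v,v')|\lesssim\varrho^{-a}\min(\eps,[v,v']^{a/2}),
\]
where $\overline D_M$ acts on the second variable.

Choose $s\in(0,1)$ with $b:=a-sa/2>\beta/2$. Let $\ell=\sum\alpha_x\delta_x$. Applying \eqref{E:A} in both variables gives
\[
 \Big|\sum_{x,x'}\alpha_x\overline{\alpha_{x'}}\,\mathcal E(x,x')\Big|\lesssim\eps^s\iint A(v)A(v')[v,v']^b\,d\lambda(v)\,d\lambda(v').
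\]
Every pair $(v,v')$ belongs to a set $W_i(o)\times W_{i'}(o')$, where $o$ and $o'$ are at bounded Bergman distance and $t_o\approx\varrho(v,v')$. Then $[v,v']\approx2^{-i-i'}$. By Proposition \ref{P:key}, the double integral is at most a constant times
\[
 \Big(\sum_{i\ge0}2^{-ib}\|S_i\|_{\ell^2(\Gamma)}\Big)^2\lesssim\|\ell\|^2 .
\]
Thus $-C\eps^sk\preceq\mathcal E\preceq C\eps^sk$ on $X$, with $C$ independent of $\eps$ and $d$. This proves (ii).

If (ii) holds with $\eps<1$, then the two kernels define the same space of functions on $X$, and hence the same multipliers. So composition with $\varphi$ is an isomorphism from $\cM_d|_{\varphi(X)}$ onto $\cM|_X$.
\end{proof}

\begin{proof}[Proof of \textup{(v)} $\Rightarrow$ \textup{(iii)}]
For $w\in\Gamma$, let $v_w$ maximize $\widetilde\gamma$ on the closure of $W(w)$. The function $t^{a/2-M}A$ is the modulus of a holomorphic function. So the sub-mean value property and Proposition \ref{P:key} give
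\[
 \sum_wt_{v_w}^aA(v_w)\lesssim\int A\,t^a\,d\lambda\lesssim\sum_i2^{-ia}S_i(0)\lesssim\|\ell\|.
\]
By duality, $\|P\sum\pm t_{v_w}^{a/2}m_{v_w}^M\|\lesssim1$ for all finite sums and all signs. Averaging over the signs yields $\sum_wt_w^{2a}\widetilde\gamma(v_w)\lesssim1$. Hence $\tr(X)\lesssim1$ by Lemma \ref{L:gamma}. The same bound holds for every $\tau(X)$, since $C_{\tau(X)}=C_X$.
\end{proof}

\subsection{Magnification}
When (v) fails, we magnify $X$ at places where the failure is worst, in the spirit of Furstenberg's micro-measures \cite{Fu}.

\begin{lemma}\label{L:blow}
Suppose that \textup{(v)} fails. Then there are finite sets $X_i$, each the image of a subset of $X$ under an automorphism, and a probability measure $\mu$ on $\bS$ such that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\|\mu\|_{2a}\lesssim1$, and $P_{X_i}$ converges in the weak operator topology;
\item if $(f_i)$ is bounded in $\cH$ and $f_i|_{X_i}=0$, then every weak cluster point of $(f_i)$ vanishes $\mu$-almost everywhere.
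\end{enumerate}
\end{lemma}

\begin{proof}
Let $3a/2\le\beta_i<2a$ with $\beta_i\to2a$. The function $\gamma_X$ is an increasing limit of functions $\gamma_Y$ with $Y\subset X$ finite. So there are a finite set $Y\subset X$ and a compact set $K\subset\bB$ such that
\[
 w\mapsto\int_K\gamma_Y(z)^{p_0}[z,w]^{\beta_i}\,d\lambda(z)
\]
has supremum $I_i\ge i$. This function is continuous and tends to zero at $\bS$, so it attains its supremum at some point $w$. Put
\[
 X_i=\tau_w(Y),\qquad d\mu_i=I_i^{-1}1_{\tau_w(K)}\gamma_{X_i}^{p_0}t^{\beta_i}\,d\lambda .
\]
Then $\mu_i$ is a probability measure, $\mu_i\le\lambda/i$, and $\|\mu_i\|_{\beta_i}\lesssim1$ by \eqref{E:Carl}. After passing to a subsequence, $\mu_i$ converges weak-$*$ to a probability measure $\mu$ on $\bS$, and (a) holds.

Fix $w\in\bB$, and let $\theta_w^i$ be the function $\theta_w$ for the set $X_i$. These functions converge locally uniformly to a multiplier $\theta_w^\infty$. By \eqref{E:thin}, $\mu_i\{|\theta_w^i|\ge\delta\}\lesssim_\delta1/i$, so $\|\theta_w^i\|_{L^2(\mu_i)}\to0$. Lemma \ref{L:trace}(a) now gives
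\[
 \|\theta_w^\infty(r\,\cdot)\|_{L^2(\mu)}=\lim_i\|\theta_w^i(r\,\cdot)\|_{L^2(\mu_i)}\lesssim(1-r)^{a/4}.
\]
Thus $\theta_w^\infty=0$ almost everywhere.

Suppose that $g\in\cH$ is orthogonal to all the functions $\theta_w^\infty k_w$. Then $(I-P_{X_i})g\to0$ weakly, and hence in norm, because these operators are projections. So $\ip{f_i}g\to0$ for $(f_i)$ as in (b). Every cluster point of $(f_i)$ therefore lies in the closed span of the functions $\theta_w^\infty k_w$, which proves (b).
\end{proof}

We will cut $\mu$ into parts that look alike after rescaling. For a Borel set $B\subset\bS$ with $\mu(B)>0$, let $\mu_B=\mu|_B/\mu(B)$. Call $B$ a \emph{piece of size $r\le1/2$} if
\[
 B\subset Q(\zeta,r)\text{ for some }\zeta\in\bS\qquad\text{and}\qquad\|\mu_B\|_{3a/2}\le2r^{-3a/2}.
\]
We then write $r_B=r$ and $w_B=(1-r)\zeta$.

\begin{lemma}\label{L:pieces}
For every $r_0\in(0,1/2]$, each Borel subset of $\bS$ is, up to a $\mu$-null set, a countable disjoint union of pieces of size at most $r_0$. For every piece $B$,
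\[
 \|f\|_{L^2(\mu_B)}\lesssim r_B^{-a/2}\|f\|\qquad(f\in\cH),
\]
and the unit ball of $\cM$ is totally bounded in $L^2(\mu_B)$, uniformly in $B$.
\end{lemma}

\begin{proof}
If $\mu(Y)>0$, then the supremum of $\mu(Y\cap Q(\zeta,r))r^{-3a/2}$ over $\zeta\in\bS$ and $r\le r_0$ is positive and finite. A set $Y\cap Q(\zeta,r)$ that attains at least half of it is a piece. A maximal disjoint family of such pieces gives the decomposition.

On $B$, the map $\tau_{w_B}$ multiplies $\varrho$ by a factor comparable to $1/r_B$. So the image of $\mu_B$ under this map has $\|\cdot\|_{3a/2}\lesssim1$. Moreover, $|\hat k_{w_B}|\approx r_B^{-a/2}$ on $B$. The remaining claims follow from Lemma \ref{L:trace}(a) and M\"obius invariance.
\end{proof}

\begin{proof}[Proof of \textup{(iv)} $\Rightarrow$ \textup{(v)}]
Suppose that (v) fails, and let $\gamma_\infty=\lim\gamma_{X_i}$. Let $B$ be a piece and $w=w_B$. By Lemma \ref{L:blow}, the weak limit of $P_{X_i}\hat k_w$ agrees with $\hat k_w$ almost everywhere. Hence $\gamma_\infty(w)\gtrsim1$ by Lemma \ref{L:pieces}. By \eqref{E:Harnack}, there is $\eps>0$ such that $O=\{\gamma_\infty>\eps\}$ contains the Bergman unit ball about every $w_B$. Almost every $x\in\bS$ lies in arbitrarily small pieces. So for large $C$,
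\[
 \int_Ot^{2a}\,d\lambda\gtrsim\int_O\mu\{x:\varrho(x,z)<Ct_z\}\,d\lambda(z)=\infty
\]
by Fubini's theorem. By Fatou's lemma, the integral of $t^{2a}d\lambda$ over $\{\gamma_{X_i}>\eps\}$ tends to infinity. This contradicts (iv), which holds uniformly for all $\tau(X)$.
\end{proof}

\subsection{From embeddings to the Carleson condition}
We use two facts about $\cM_d$ for $d<\infty$. Automorphisms of $\bB_d$ act isometrically on it. Also, Gleason's problem is solvable \cite{GRS}: for $w\in\bB_d$ and $f\in\cM_d$,
\begin{equation}\label{E:Gleason}
 f-f(w)=\sum_{j=1}^d(z_j-w_j)g_j\qquad\text{with }\|g_j\|_{\cM_d}\lesssim_{w,d}\|f\|_{\cM_d}.
\end{equation}
The following reduction is a variant of a standard argument; compare \cite{DHS} and \cite[Section 4]{Ha22}.

\begin{lemma}\label{L:comp}
Let $\mathcal K$ be a reproducing kernel Hilbert space on a set $Y$ that contains the constants. Let $V\subset\bB_d$ with $d<\infty$, and let $\Phi:\cM_d|_V\to\Mult(\mathcal K)$ be an algebra isomorphism. Then $\Phi$ and $\Phi^{-1}$ are bounded, and there is $\varphi:Y\to\bB_d$ with $\Phi(f|_V)=f\circ\varphi$ for all $f\in\cM_d$.
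\end{lemma}

\begin{proof}
Both algebras are semisimple commutative Banach algebras, so continuity is automatic. Let $\varphi=(\Phi(z_j|_V))_j$. Characters are contractive, so $|\varphi|\le1$. Suppose that $\varphi$ takes a value $\zeta\in\partial\bB_d$, and let $g$ be the restriction of $(1+\ip z\zeta)/2$ to $V$. The powers of $\Phi(g)$ are bounded in norm and converge pointwise to the indicator function $e$ of $\{\varphi=\zeta\}$. Hence $e$ is a non-zero multiplier with $(1-g)\Phi^{-1}(e)=0$. This is impossible, since $1-g$ has no zeros. Thus $|\varphi|<1$, and \eqref{E:Gleason} gives the formula for $\Phi$.
\end{proof}

\begin{proof}[Proof of \textup{(i)} $\Rightarrow$ \textup{(v)}]
Suppose that (i) holds and (v) fails. Take $X_i$ and $\mu$ from Lemma \ref{L:blow}. By Lemma \ref{L:comp}, there are $d<\infty$, a constant $C_0$ and maps $\varphi_i:X_i\to\bB_d$ with the following property. The composition map $\cM_d\to\cM|_{X_i}$ has norm at most $C_0$, and each element of the unit ball of $\cM|_{X_i}$ has a preimage of norm at most $C_0$. Constants may now depend on $d$ and $C_0$.

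\emph{Step 1: a compact semigroup.} Fix a free ultrafilter, along which all limits in $i$ are taken. Given a bounded sequence $\mathbf f=(f_i)$ in $\cM_d$, extend the functions $f_i\circ\varphi_i$ to a bounded sequence $(F_i)$ in $\cM$. Let $\Psi(\mathbf f)\in L^\infty(\mu)$ be the boundary function of $\lim F_i$. By Lemma \ref{L:blow}(b), any extensions that are bounded in $\cH$ give the same result. Thus
\[
 \Psi:\ell^\infty(\cM_d)\to L^\infty(\mu)
\]
is a well defined unital homomorphism, and in particular it is contractive. Let $\cS$ be the closure in $L^2(\mu)$ of the image of the unit ball. It consists of boundary functions of multipliers of norm at most $C_0$, so it is compact by Lemma \ref{L:trace}(a). It is closed under products. By von Neumann's inequality, it is also closed under composition with elements of the unit ball of the disc algebra.

Let $\mathcal B$ be the family of Borel sets $Y$ with $1_Y\in\cS$. Taking powers of $(1+F)/2$ shows that
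\begin{equation}\label{E:peak}
 \{F=1\}\in\mathcal B\qquad(F\in\cS).
\end{equation}
If $Y\in\mathcal B$, then composing $1_Y$ with $u\mapsto(r-u)/(1-ru)$ and letting $r\to1$ shows that $1-2\cdot1_Y\in\cS$. Hence the complement of $Y$ lies in $\mathcal B$. It follows that $\mathcal B$ is a $\sigma$-algebra. If it had no atom, it would contain an infinite sequence of independent sets of measure $1/2$, contrary to compactness. Fix an atom $\Omega$ of $\mathcal B$. We will reach a contradiction by splitting $\Omega$.

\emph{Step 2: normalization.} We use a conformal barycentre, as in \cite{DE}. For $f\in\cM_d$, let $L_i(f)$ be the $\mu_\Omega$-integral of the extension of $f\circ\varphi_i$ with least norm in $\cH$. Since $X_i$ is finite, $L_i$ is a finite combination of evaluations at points of $\bB_d$. Moreover, $\lim L_i(f_i)=\int\Psi(\mathbf f)\,d\mu_\Omega$, and in particular $\lim L_i(1)=1$.

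Apply $L_i$ to the coordinates of the automorphisms $\tau_w$ of $\bB_d$. The map $w\mapsto L_i(\tau_w)\in\mathbb C^d$ extends continuously to $\overline{\bB_d}$, with values $L_i(1)w$ on the sphere. If $L_i(1)\ne0$, it has a zero $w_i\in\bB_d$ by Brouwer's theorem. For these $i$, replace $\varphi_i$ by $\tau_{w_i}\circ\varphi_i$. This changes neither $C_0$ nor $\cS$. Identifying elements of $\cM_d$ with constant sequences, we obtain a map
\[
 \varphi=(\Psi(z_1),\dots,\Psi(z_d))\qquad\text{with}\qquad|\varphi|\le1,\quad\int_\Omega\varphi\,d\mu=0 .
\]

We claim that $|\varphi|=1$ almost everywhere. Otherwise $|\varphi|\le r<1$ on a set $Y$ of positive measure. Let $\chi$ be a character of $L^\infty(Y,\mu)$, and let $w=\chi(\varphi)$, so that $|w|\le r$. By \eqref{E:Gleason}, $\chi(\Psi(\mathbf f))=\lim f_i(w)$. Hence $\Psi(\mathbf f)=(\lim f_i)\circ\varphi$ on $Y$. Each contractive multiplier of $\cH$ has boundary function $\Psi(\mathbf f)$ for some $\mathbf f$ with $\|\mathbf f\|\le C_0$. By Montel's theorem, the unit ball of $\cM$ is therefore relatively compact in $L^\infty(Y,\mu)$. Now take $x_0$ in the support of $\mu|_Y$, and let
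\[
 u(z)=1-\tfrac12(1-\ip z{x_0})^a=\tfrac12\Big(1+\sum_jb_j(z)\overline{b_j(x_0)}\Big),
\]
where the $b_j$ are chosen to be multiples of monomials. This is a contractive multiplier that is continuous on $\overline\bB$ and peaks at $x_0$. Its powers have norm one in $L^\infty(Y,\mu)$, and they tend to zero almost everywhere, since $\mu$ has no point masses. This contradiction proves the claim.

It follows that $\varphi$ is not essentially constant on $\Omega$. Choose a closed set $Z\subset\partial\bB_d$ with
\[
 0<\mu(\Omega\cap\varphi^{-1}(Z))<\mu(\Omega).
\]
By Lemma \ref{L:trace}(b), applied to the finitely many coordinates of $\varphi$, there is a set $\Omega'\subset\Omega\cap\varphi^{-1}(Z)$ of positive measure on which $|\varphi(x)-\varphi(x')|^2=o(\varrho(x,x')^a)$ uniformly.

Let $s\ge2$ be a parameter, which will tend to infinity. All constants below are independent of $s$. By Lemma \ref{L:pieces}, we can cover at least half of the measure of $\Omega'$ by finitely many disjoint pieces $B\subset\Omega'$, so small that
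\[
 |\varphi(x)-\varphi(x')|^2\le\sigma_B:=s^{-3}r_B^a\quad(x,x'\in B),\qquad p_B:=s\,\mu(B)r_B^{-a}\le1 .
\]

\emph{Step 3: concentration.} We claim that there are $\zeta_B\in\partial\bB_d$ and $B'\subset B$ with
\begin{equation}\label{E:conc}
 \mu(B')\gtrsim\mu(B),\qquad|1-\ip\varphi{\zeta_B}|\lesssim\sigma_B\ \text{ on }B'.
\end{equation}
Let $\zeta$ be a value of $\varphi$ on $B$, let $f=\ip\varphi\zeta\in\cS$, and let $J=\lfloor1/\sigma_B\rfloor$. On $B$ we have $1-|f|^2\le|\varphi-\zeta|^2\le\sigma_B$. So the functions $f^j\in\cS$, $0\le j<J$, have norm at least $1/2$ in $L^2(\mu_B)$. By Lemma \ref{L:pieces}, they fall into boundedly many sets of diameter at most $1/4$. The inner product of two of them from the same set has modulus at least $1/8$. Therefore
\begin{align*}
 J^2\lesssim\sum_{j,l<J}\Big|\int f^j\overline{f^l}\,d\mu_B\Big|^2
 &=\iint\Big|\sum_{j<J}\big(f(x)\overline{f(x')}\big)^j\Big|^2d\mu_B(x)\,d\mu_B(x')\\
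 &\le\iint\min\Big(J,\frac2{|1-f(x)\overline{f(x')}|}\Big)^2d\mu_B(x)\,d\mu_B(x').
\end{align*}
Hence there is $x'\in B$ such that $|1-f(x)\overline{f(x')}|\lesssim1/J$ for all $x$ in a set $B'$ with $\mu_B(B')\gtrsim1$. Then \eqref{E:conc} holds with $\zeta_B=f(x')\zeta/|f(x')|$.

\emph{Step 4: splitting the atom.} Select each piece $B$ independently with probability $p_B$, and write $\sum'$ for sums over the selected pieces. Put
\[
 \Omega_s=\bigcup_BB',\qquad\nu=\sum\nolimits'p_B^{-1}\mu|_{B'}.
\]
Then $\mu(\Omega_s)\gtrsim\mu(\Omega')$, and the expectation of $\nu$ is $\mu|_{\Omega_s}$. Regard these measures as vectors in the Hilbert space $\cH^*$. By independence and Lemma \ref{L:pieces},
\[
 \mathbb E\big\|\nu-\mu|_{\Omega_s}\big\|^2\lesssim\sum_Bp_B^{-1}\mu(B)^2r_B^{-a}\le s^{-1},\qquad\mathbb E\sum\nolimits'\sigma_B\le s^{-2}.
\]
Fix a selection for which $\|\nu-\mu|_{\Omega_s}\|\lesssim s^{-1/2}$ and $\sum'\sigma_B\lesssim s^{-2}$. In particular, $\nu(\bS)\lesssim1$. Define
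\[
 \psi(z)=s\sum\nolimits'\frac{\sigma_B}{1+\sigma_B-\ip z{\zeta_B}}\qquad(z\in\overline{\bB_d}).
\]
By von Neumann's inequality, applied to each summand, multiplication by $\psi$ on $H^2_d$ has non-negative real part. So $(\psi-1)/(\psi+1)$ lies in the unit ball of $\cM_d$, and $F_s=1/(1+\psi\circ\varphi)$ satisfies $1-2F_s\in\cS$. In particular, the $F_s$ are boundary functions of a bounded family in $\cH$.

By \eqref{E:conc}, $|F_s|\lesssim1/s$ on the selected sets $B'$. Since $|F_s|^2\le\Re F_s$, it follows that
\[
 \int_{\Omega_s}|F_s|^2\,d\mu\le\Big|\int F_s\,d\nu\Big|+O(s^{-1/2})\lesssim s^{-1/2}.
\]
On the other hand, the points $\zeta_B$ are within distance $O(s^{-3/2})$ of $Z$, and $s\sum'\sigma_B\to0$. So $F_s\to1$ pointwise outside $\varphi^{-1}(Z)$.

Let $F$ be a cluster point of $(F_s)$ in $L^2(\mu)$ as $s\to\infty$. Then $F=1$ outside $\varphi^{-1}(Z)$. Moreover, $\mu(\Omega'\cap\{|F|\le\delta\})\gtrsim\mu(\Omega')$ uniformly in $\delta>0$. Therefore
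\[
 0<\mu(\Omega\cap\{F=0\})<\mu(\Omega).
\]
But $1-2F\in\cS$, so $\{F=0\}\in\mathcal B$ by \eqref{E:peak}. This contradicts the fact that $\Omega$ is an atom, and completes the proof of Theorem \ref{T:main}.
\end{proof}

\section{Examples and other spaces}\label{S:examples}

\subsection{Unions and manifolds}

\begin{proof}[Proof of Corollary \ref{C:main}]
(a) Multiplying extremal multipliers gives $1-\gamma_{X\cup Y}\ge(1-\gamma_X)(1-\gamma_Y)$. So $\gamma_{X\cup Y}\le\gamma_X+\gamma_Y$, and (iv) passes to the union.

(b) The set $Z=\{\gamma_X=1\}=\{\Theta=0\}$ is an analytic subvariety of $\bB$ that contains $X$. After an automorphism, it has dimension at least $q$ at $0$. Suppose that (v) holds. By \eqref{E:Harnack}, $Z$ meets $O(2^{l\beta})$ of the cells in $\Sigma_l$, where $\beta<2a\le q$.

These cells have Euclidean diameter $O(2^{-l/2})$. So a random complex subspace of codimension $q-1$ meets a given one with probability $O(2^{-l(q-1)})$. Hence, for each $l$, there is such a subspace $L$ for which $Z\cap L$ meets only $O(2^{l(\beta-q+1)})$ cells $W(w)\subset\Sigma_l$. Let $\psi$ be the sum of the corresponding functions $m_w$. Then $\Re\psi\gtrsim1$ on $Z\cap L\cap\Sigma_l$, whereas $\psi(0)=O(2^{l(\beta-q)})$. Since $Z\cap L$ has positive dimension at $0$, this contradicts the maximum principle for large $l$.

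(c) For $X=\bB$ we have $\gamma_X=1$, and (iv) holds exactly when $2a>n$.
\end{proof}

\subsection{Trees}
For the following sequences, the hull stays close to $X$. Recall that $X$ is \emph{quasiconvex} if the geodesic segments between its points remain within a bounded Bergman distance of $X$.

\begin{proposition}\label{P:tree}
Let $X\subset\bD$ be a quasiconvex interpolating sequence for $H^\infty$. Then $\mathcal D_a|_X$ has finite embedding dimension if and only if
\[
 \sum_{x\in X\cap Q(\zeta,r)}(1-|x|^2)^{2a}=O(r^{2a})
\]
uniformly in $\zeta$ and $r$.
\end{proposition}

\begin{proof}
We show that $\gamma(w)\lesssim\max_{x\in X}[x,w]^a$, with constants depending on those of quasiconvexity and interpolation. Then each set $\{\gamma>\eps\}$ lies in a bounded neighbourhood of $X$. For small $\eps$ it contains the unit neighbourhood of $X$, by \eqref{E:Harnack}. Since $X$ is separated, the proposition then follows from (iv).

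By invariance, let $w=0$. Let $x_0$ be a point of $X$ closest to $0$. We may assume that $s=t_{x_0}$ is small. Quasiconvexity gives $\varrho(x,x_0)\lesssim s$ for $x\in X$, so $\sum_xt_x\lesssim s$ by Carleson's condition. Let $B$ be the Blaschke product of $X$, and let $\theta=B\exp(-K\sum_xm_x)$ with a large constant $K$.

For $z\in\bD$, put $\delta=\inf_x\varrho(z,x)$. By quasiconvexity, for each dyadic number $u\in[\delta,s]$ there is $x\in X$ with $t_x\approx\varrho(z,x)\approx u$. Hence $\Re\sum_xm_x(z)\ge c\log^+(s/\delta)-C$. If $cK\ge2$, then
\[
 |\theta'(z)|\lesssim\min(1,\delta/s)^2\sum_x\frac{t_x}{\varrho(z,x)^2}\lesssim\frac s{\varrho(z,x_0)^2}.
\]
By \eqref{E:FR}, $\|\theta-\theta(0)\|^2\lesssim s^a$. Since $P\theta=0$ and $|\theta(0)|\approx1$, we conclude that $\gamma(0)=\|P1\|^2\lesssim s^a$.
\end{proof}

For example, take an Ahlfors regular closed subset of the circle of dimension $s<1$, and let $X$ be a maximal $1$-separated subset of the union of the radii that end in it. Then $\mathcal D_a|_X$ has finite embedding dimension if and only if $s<2a$. If $s\ge a$, then $\sum_xt_x^a=\infty$, so $X$ is not a finite union of interpolating sequences for $\mathcal D_a$. Thus Theorem \ref{T:main} yields embeddings beyond those of interpolating sequences for every value of $a$.

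\subsection{Unitarily invariant spaces}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
Sufficiency is clear. Write the kernel of $\mathcal K$ as $K(z,w)=\sum a_j\ip zw^j$. Then $0<a_j\le1$, and $a_j\to1/\sum_llc_l$ by the renewal theorem; compare \cite[Section 7]{DHS}. So $\mathcal K=H^2_n$ if $\sum lc_l<\infty$. Suppose that $\sum lc_l=\infty$ and that $\mathcal K$ has finite embedding dimension. Let $\varphi:\bB_n\to\bB_d$ be given by Lemma \ref{L:comp}.

As in Step 2 above, $|\varphi|=1$ almost everywhere for surface measure. Indeed, if $|\varphi|\le r<1$ on a set $Y\subset\bS$ of positive measure, then the unit ball of $\Mult(\mathcal K)$ is relatively compact in $L^\infty(Y)$. This is ruled out by the powers of $(1+\sum c_j\ip z{x_0}^j)/2$, where $x_0$ is a density point of $Y$.

Let $\varphi=\sum\varphi_j$ be the homogeneous expansion. The coordinates of $\varphi$ lie in $\mathcal K\subset H^2_n$ and $n\ge2$, so $\sum j\|\varphi_j\|^2_{L^2(\bS)}<\infty$. Hence the mean of $1-|\varphi|^2$ over $r\bS$ is
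\[
 \sum_j(1-r^{2j})\|\varphi_j\|^2_{L^2(\bS)}=O(1-r).
\]
The value $\kappa_r$ of $K(z,z)$ on $r\bS$ is $o(1/(1-r))$, because $\sum lc_l=\infty$. Choose integers $J=J(r)$ with $\kappa_r/J\to0$ and $J(1-r)\to0$ as $r\to1$. For independent uniform points $z_1,\dots,z_J\in r\bS$, the two quantities
\[
 \Big\|1-\frac1J\sum_iK(\cdot,z_i)\Big\|^2,\qquad\sum_i(1-|\varphi(z_i)|^2)
\]
have expectations at most $\kappa_r/J$ and $O(J(1-r))$. So we can choose the points in such a way that both tend to zero. Let
\[
 F=\exp\Big(-\sum_i\frac{1-|\varphi(z_i)|^2}{1-\ip\varphi{\varphi(z_i)}}\Big).
\]
This is a contractive multiplier of $H^2_d$ composed with $\varphi$, so $\|F\|_{\mathcal K}=O(1)$. Since $|F(z_i)|\le1/e$, the first quantity gives $|F(0)|\le1/e+o(1)$. The second gives $F(0)\to1$, a contradiction.
\end{proof}

\section{Construction of the snowflake embedding}\label{S:snow}

We prove Theorem \ref{T:snow} on the Siegel domain, where dilations are available. For $z=(z_1,z')$ and $w=(w_1,w')$ in $\mathbb C^n$, let
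\[
 \sigma(z,w)=z_1+\overline{w_1}-\ip{z'}{w'},\qquad t(z)=\sigma(z,z),\qquad\omega=1+|\sigma|,
\]
and let $\cU=\{t>0\}$. On $\cU$, the function $|\sigma|$ satisfies a quasi-triangle inequality, so $\omega(z,w)\lesssim\omega(z,v)\omega(v,w)$. Also $2\Re\sigma(z,w)\ge t(z)+t(w)$, and the set $\{v\in\cU:\omega(z,v)\le r\}$ has volume $O(r^{n+1})$. In this section, a \emph{Hermitian kernel} is a function $g(z,w)=\overline{g(w,z)}$ that is holomorphic in $z$. Fix
\[
 L=n+5,\qquad a/2<\kappa<\min(a,1/2).
\]

Up to a constant, $\sigma^a$ is the integral of $s^{-a}(1-(1+s\sigma)^{-L})\,ds/s$. We will replace the positive kernel at each dyadic scale by one of finite rank, and let the next scale absorb the error. The following lemma performs one step.

\begin{lemma}\label{L:onestep}
For each $\eta\in(0,1)$, there are $d_\eta\in\mathbb N$, $C_\eta<\infty$ and a countable set $\Lambda\subset\cU$ with the following property. If $g$ is a Hermitian kernel on $\cU$ with $|g|\le\eta\,\omega^\kappa$, then there are holomorphic maps $f_v:\cU\to\mathbb C^{d_\eta}$, $v\in\Lambda$, such that for $t(z),t(w)>1/2$,
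\begin{equation}\label{E:sum}
 \sum_{v\in\Lambda}|f_v(z)|\,\omega(z,v)^\kappa\le C_\eta,
\end{equation}
and $F=\sum_vf_v$ satisfies
\[
 \big|\ip{F(z)}{F(w)}-(1-g(z,w))\sigma(z,w)^{-L}\big|\lesssim\eta^2\omega(z,w)^\kappa .
\]
The last implied constant is independent of $\eta$.
\end{lemma}

\begin{proof}
The Bergman space on $\cU$ with weight $t^4$ has kernel $c^2\sigma^{-L}$ for some $c>0$. Put
\[
 e_v(z)=c\,t(v)^2\sigma(z,v)^{-L},\qquad h_v(z)=e_v(z)\big(1-\tfrac12g(z,v)\big).
\]
From now on, $t(z),t(w)>1/2$. Then $|e_v(z)|\lesssim\omega(z,v)^{-n-3}$. The reproducing property, applied to $\sigma(\cdot,w)^{-L}$ and to $\sigma(\cdot,w)^{-L}g(\cdot,w)$, gives
\begin{align*}
 \int_\cU h_v(z)\overline{h_v(w)}\,dV(v)&=(1-g(z,w))\sigma(z,w)^{-L}\\
 &\quad+\frac14\int_\cU e_v(z)\overline{e_v(w)}g(z,v)g(v,w)\,dV(v).
\end{align*}
The last term is $O(\eta^2)$.

Restricting the integral on the left to the strip $\eta^2<t(v)<\eta^{-2}$ changes it by $O(\eta^2)$. By Cauchy's estimates for $h_v(z)/t(v)^2$, which is antiholomorphic in $v$, the integrand changes by $O(\eta^2\omega(z,v)^{-n-2})$ when $v$ moves a Bergman distance at most $\eta^2$. Let $\Lambda$ be a maximal $\eta^2$-separated subset of the strip, and let $c_v$ be the volume of the part of the strip nearest to $v\in\Lambda$. Then
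\[
 \sum_{v\in\Lambda}c_vh_v(z)\overline{h_v(w)}=(1-g(z,w))\sigma(z,w)^{-L}+O(\eta^2).
\]

The numbers $c_v$ are bounded, and for every $x\in\cU$ there are $O_\eta(r^{n+1})$ points $v\in\Lambda$ with $\omega(x,v)\le r$. So for any $r$, we can colour $\Lambda$ with finitely many colours in such a way that distinct points $v,v'$ of the same colour have $\omega(v,v')\ge r$. Assign orthonormal vectors to the colours, and let $f_v$ be $c_v^{1/2}h_v$ times the vector for the colour of $v$. Since $2\kappa<1$, \eqref{E:sum} holds with a constant independent of $r$. The terms of $\ip{F(z)}{F(w)}$ with $v\ne v'$ add up to at most
\[
 r^{-\kappa}\sum_{v,v'}|f_v(z)||f_{v'}(w)|\,\omega(v,v')^\kappa\lesssim r^{-\kappa}C_\eta^2\,\omega(z,w)^\kappa .
\]
It remains to choose $r$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:snow}]
For $j\in\mathbb Z$, let $\cU_j=\{t>-2^{-j}\}$. The map $z\mapsto(2^jz_1+\frac12,2^{j/2}z')$ takes $\cU_j$ onto $\cU$ and $\cU_{j+1}$ onto $\{t>1/2\}$. It pulls $\sigma$ back to $1+2^j\sigma$. So Lemma \ref{L:onestep} applies on $\cU_j$, with conclusions on $\cU_{j+1}$, if $\sigma^{-L}$ and $\omega$ are replaced by
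\[
 K_j=(1+2^j\sigma)^{-L},\qquad\omega_j=1+|1+2^j\sigma|\approx1+2^j|\sigma|.
\]

Fix a small $\eta>0$, then a large integer $q$, and finally an arbitrary $J\in\mathbb N$. For $j\ge-J$, we construct holomorphic maps $F_j:\cU_{j+1}\to(\mathbb C^{d_\eta})^q$ and Hermitian kernels $g_j$ on $\cU_{j+1}$ with
\begin{equation}\label{E:gj}
 |g_j|\le C_1\eta^2\omega_j^\kappa,
\end{equation}
where $C_1$ depends only on $n$ and $a$. Start with $g_{-J-1}=0$.

Suppose that $g_{j-1}$ has been constructed. If $\eta$ is small, then $|2^ag_{j-1}|\le\eta\,\omega_j^\kappa$ on $\cU_j$. Apply the lemma to $2^ag_{j-1}$ to obtain $F_j=\sum_vf_{j,v}$, where $v$ now runs through a subset of $\cU_j$. We place $F_j$ in the summand of $(\mathbb C^{d_\eta})^q$ with index $j$ modulo $q$. On $\cU_{j+1}$, define
\begin{align*}
 \psi_j(z)&=\sum_{-J\le l<j}2^{(j-l)a/2}\sum_v\ip{f_{j,v}(z)}{F_l(v)},\\
 Y_j(z,w)&=\sum_{-J\le l<j}2^{(j-l)a/2}\sum_v\ip{f_{j,v}(z)}{F_l(w)-F_l(v)},\\
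 g_j(z,w)&=\ip{F_j(z)}{F_j(w)}-(1-2^ag_{j-1}(z,w))K_j(z,w)+Y_j(z,w)+\overline{Y_j(w,z)}.
\end{align*}
Only indices $l\le j-q$ contribute to these sums. Since $|F_l|\le C_\eta$ on $\cU_{l+1}$, the Schwarz lemma on that domain shows that for $v,w\in\cU_j$,
\begin{align*}
 |F_l(w)-F_l(v)|^2&\lesssim C_\eta^2\Big(1-\frac{(1+2^{l+1}t(v))(1+2^{l+1}t(w))}{|1+2^{l+1}\sigma(v,w)|^2}\Big)\\
 &\lesssim C_\eta^2\min\big(1,2^{l-j}\omega_j(v,w)\big)\le C_\eta^2\big(2^{l-j}\omega_j(v,w)\big)^{2\kappa}.
\end{align*}
With \eqref{E:sum}, this gives $|Y_j|\lesssim C_\eta^2\,2^{-q(\kappa-a/2)}\omega_j^\kappa$. So $|Y_j|\le\eta^2\omega_j^\kappa$ if $q$ is large, independently of $j$ and $J$. Then \eqref{E:gj} follows from the lemma, and the induction is complete.

The series $F=\sum_j2^{-ja/2}F_j$ and $\psi=\sum_j2^{-ja}(\psi_j+\frac12)$ converge uniformly on $\cU$. Put
\[
 h_J(z,w)=\psi(z)+\overline{\psi(w)}-\ip{F(z)}{F(w)}.
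\]
Expanding the inner product and using the definition of $g_j$, we find that
\[
 h_J=\sum_{j\ge-J}2^{-ja}(1-K_j)-\sum_{j\ge-J}2^{-ja}g_j\,(1-K_{j+1}).
\]
On $\cU$ we have $|1-K_j|\lesssim\min(1,2^j|\sigma|)$. Since $\kappa<a<1$, the second sum is bounded by a constant times
\[
 \eta^2\sum_{j\in\mathbb Z}2^{-ja}\min\big(2^j|\sigma|,(2^j|\sigma|)^\kappa\big)\lesssim\eta^2|\sigma|^a .
\]

Next we average over dilations. Let $\delta_s(z)=(sz_1,s^{1/2}z')$, and choose an integer $m\ge\eta^{-2}$. Let $\widetilde h_J$ be the mean of the kernels $s^{-a}h_J(\delta_sz,\delta_sw)$ over $s=2^{i/m}$, $0\le i<m$. It has the same form as $h_J$. So it has at most one positive square, and its rank is at most $mqd_\eta+2$. Since $|\widetilde h_J|\lesssim|\sigma|^a$, a subsequence converges locally uniformly as $J\to\infty$. The limit $h$ is a Hermitian kernel that inherits both properties.

For $\Re\sigma>0$, the function $x\mapsto2^{-ax}(1-(1+2^x\sigma)^{-L})$ on $\mathbb R$ has total variation $O(|\sigma|^a)$ and integral $c_a\sigma^a$, where $c_a>0$. Comparing this integral with its Riemann sum of mesh $1/m$, we conclude that
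\[
 h=c_a\sigma^a(1+O(\eta^2))\qquad\text{on }\cU\times\cU .
\]

Finally, the Cayley transform $\mathcal C(z)=\big(\frac{1+z_1}{2(1-z_1)},\frac{z'}{1-z_1}\big)$ maps $\bB$ onto $\cU$, and
\[
 \sigma(\mathcal Cz,\mathcal Cw)=\frac{1-\ip zw}{(1-z_1)(1-\overline{w_1})}.
\]
The Hermitian kernel $H(z,w)=c_a^{-1}(1-z_1)^a(1-\overline{w_1})^ah(\mathcal Cz,\mathcal Cw)$ on $\bB$ has finite rank and at most one positive square, and it equals $(1-\ip zw)^a(1+O(\eta^2))$. Taking the Schur complement of $H(0,0)>0$ shows that
\[
 1-\frac{H(z,w)H(0,0)}{H(z,0)H(0,w)}
\]
is a positive semi-definite kernel of finite rank. It is therefore of the form $\ip{\varphi(z)}{\varphi(w)}$ for a holomorphic map $\varphi:\bB\to\mathbb C^d$ with $d<\infty$. Then
\[
 1-\ip{\varphi(z)}{\varphi(w)}=(1-\ip zw)^a(1+O(\eta^2)).
\]
For small $\eta$, this shows that $\varphi$ maps into $\bB_d$ and satisfies the required estimate.
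\end{proof}

\end{document}
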